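\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{A short proof of common hypercyclicity for composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newenvironment{pf}
  {\noindent\textbf{Proof.}}
  {\hfill $\blacksquare$\par\medskip}

\begin{document}

\begin{abstract}
We give a short proof of Bayart's theorem that the composition operators induced by the disk automorphisms with a given attractive fixed point share a residual set of hypercyclic vectors. One argument covers $H(\D)$, $L^p$ and $H^p$. It shows that a function is hypercyclic for the whole family as soon as it is hypercyclic for three particular members.
\end{abstract}

\maketitle

\setcounter{section}{-1}

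\section{Introduction}

Let $T$ be a continuous operator on a separable $F$-space $X$. A vector $x$ is \emph{hypercyclic} for $T$ when $\{T^nx;\ n\geq 0\}$ is dense in $X$, and $HC(T)$ stands for the set of these vectors. Since $X$ has no isolated point, discarding finitely many terms of the orbit does not affect the definition.

Composition operators $C_\varphi f=f\circ\varphi$ are among the oldest examples. If $\varphi$ is an automorphism of the unit disk $\D$ without fixed point in $\D$, then $C_\varphi$ has hypercyclic vectors in the space $H(\D)$ of holomorphic functions (Seidel and Walsh \cite{SW}) and in the Hardy space $H^2(\D)$ (Bourdon and Shapiro \cite{BS}). Such a $\varphi$ has an attractive fixed point on the circle $\T$. Bayart \cite{B04} proved that a single function can serve all the automorphisms attracted to the same point.

\begin{thm}[Bayart]\label{THMBAYART}
Fix $\omega\in\T$, and let $X$ be $H(\D)$ or $L^2(\T)$. As $\varphi$ runs over all automorphisms of $\D$ whose attractive fixed point is $\omega$, the intersection of the sets $HC(C_\varphi)$ is residual in $X$.
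\end{thm}

The original proof starts from the approximation scheme of Abakumov and Gordon \cite{AG} and makes four constructions, a parabolic and a hyperbolic one in each space. Two other methods have appeared since. The first rests on criteria in the style of Costakis and Sambarino \cite{CS}, which partition the parameter set finely and control a sum of correcting terms. For composition operators on Hardy spaces, a case left open in \cite{B04}, see \cite{BG,BM,GP}; for bounded functions, see \cite{BGM}. The second method rests on the following result \cite{CMP}.

\begin{thm}[Conejero, M\"uller and Peris]\label{THMCMP}
Let $(T_t)_{t\geq0}$ be a semigroup of operators on $X$ such that $(t,x)\mapsto T_tx$ is continuous. If $\{T_tx;\ t\geq0\}$ is dense, then $x\in HC(T_a)$ for every $a>0$.
\end{thm}

The work closest to ours is \cite[Section 7]{B16}, where hyperbolic automorphisms of the ball are treated through semigroups and Theorem \ref{THMCMP}. That route is short only because Theorem \ref{THMCMP} is quoted. Its proof attaches to hypercyclic vectors the cosets of a closed subgroup of the circle, and then excludes proper subgroups by a homotopy argument (see also \cite{Shk}).

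We use none of these results. The point of this note is that the hard part of Theorem \ref{THMCMP} can be bypassed, because each of our operators is topologically transitive for an elementary reason. Once this is known, passing from continuous to discrete time takes one paragraph. It needs only the fact that finitely many nowhere dense sets cannot cover a space. No common hypercyclic function has to be constructed, and neither Runge's theorem nor any Diophantine approximation is involved.

Section 1 contains this argument. In Section 2 we deduce Theorem \ref{THMBAYART}, in a form which includes the weighted $L^p$ spaces of \cite{B04} and the Hardy spaces, and which identifies the common hypercyclic vectors. Section 3 gathers some remarks, in particular on the origin of the ingredients.

\section{Transitive flows}

\subsection{The set of hypercyclic vectors}

A continuous self-map $T$ of a topological space is \emph{transitive} if, for all non-empty open sets $U$ and $V$, some $T^n(U)$ meets $V$. Suppose that $T$ is a transitive operator on a separable $F$-space, and let $(V_m)$ be a countable basis of non-empty open sets. By Baire's theorem,
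\begin{equation}\label{EQBIRKHOFF}
HC(T)=\bigcap_m\bigcup_{n\geq0}T^{-n}(V_m)\quad\textrm{is a dense $G_\delta$ set.}
\end{equation}
This is Birkhoff's transitivity theorem.

\subsection{From continuous to discrete time}

A \emph{flow} on a topological space $X$ is a family of maps $(T_t)_{t\in\R}$ such that $T_0=Id$, $T_{s+t}=T_sT_t$, and $(t,x)\mapsto T_tx$ is continuous. Each $T_t$ is then a homeomorphism.

\begin{prop}\label{PROPFLOW}
Let $(T_t)$ be a flow on $X$, and let $a>0$ be such that $T_a$ is transitive. If $\{T_tx;\ t\geq0\}$ is dense in $X$, so is $\{T_{na}x;\ n\geq0\}$.
\end{prop}

\begin{pf}
Let $U$ be a non-empty open set. By continuity, there are a non-empty open set $V$ and $\delta>0$ such that $T_{-s}(V)\subset U$ for $0\leq s\leq\delta$. Put
$$E=\{T_{na+s}x;\ n\geq0,\ 0\leq s\leq\delta\}.$$
The finitely many sets $T_{j\delta}(E)$, where $j$ is an integer and $0\leq j\leq a/\delta$, cover the dense set $\{T_tx;\ t\geq0\}$. So they are not all nowhere dense. Since each $T_{j\delta}$ is a homeomorphism, $\overline E$ contains a non-empty open set $W$. Now $T_a(E)\subset E$, hence $\overline E$ contains every $T_a^n(W)$, and one of these sets meets $V$ by transitivity. As $V$ is open, it contains a point $T_{na+s}x$ of $E$. Therefore $T_{na}x\in T_{-s}(V)\subset U$.
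\end{pf}

The converse is obvious. Thus, \emph{for a flow of operators such that $T_a$ is transitive for every $a>0$, the set $HC(T_a)$ does not depend on $a>0$.}

\section{Composition operators}

\subsection{The half-plane model}

The map $\sigma(z)=i\frac{\omega+z}{\omega-z}$ sends $\D$ onto the upper half-plane $\Pi$, and $\omega$ to $\infty$. It conjugates the automorphisms which fix $\omega$ to the elements of the group
$$G=\{z\mapsto\lambda z+c;\ \lambda>0,\ c\in\R\},$$
which we topologize by the parameters $(\lambda,c)$. Write
$$\tau_a(z)=z+a,\qquad h_{\lambda,b}(z)=\lambda(z-b)+b.$$
The automorphisms for which $\omega$ is attractive correspond to the family
$$\A=\{\tau_a;\ a\in\R,\ a\neq0\}\cup\{h_{\lambda,b};\ \lambda>1,\ b\in\R\}.$$
The maps $\tau_a$ are the parabolic ones and the maps $h_{\lambda,b}$ the hyperbolic ones (see \cite{Sha}).

For $1\leq p<\infty$ and $\alpha>1/2$, let $L^p_\alpha=L^p\big(\R,(1+x^2)^{-\alpha}dx\big)$. Note that the measure is finite. The change of variable $\sigma$ identifies $H(\D)$ with $H(\Pi)$ and $L^p(\T)$ with $L^p_1$. It identifies $H^p(\D)$ with the closure in $L^p_1$ of the boundary values of bounded holomorphic functions on $\Pi$; we call this closure $H^p$.

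\subsection{Main statement}

For $g\in G$, we abbreviate $HC(C_g)$ to $HC(g)$, and $g^n$ denotes the $n$-th iterate of $g$.

\begin{thm}\label{THMMAIN}
Let $X$ be one of the spaces $H(\Pi)$, $L^p_\alpha$, $H^p$. For all $a>0$, $\lambda>1$ and $b\in\R$,
$$HC(\tau_a)=HC(\tau_1),\qquad HC(\tau_{-a})=HC(\tau_{-1}),\qquad HC(h_{\lambda,b})=HC(h_{2,0}).$$
Consequently,
$$\bigcap_{g\in\A}HC(g)=HC(\tau_1)\cap HC(\tau_{-1})\cap HC(h_{2,0}),$$
and this set is a dense $G_\delta$ in $X$.
\end{thm}

Theorem \ref{THMBAYART} is obtained with $X=H(\Pi)$ and $X=L^2_1$. In the numbering of the arXiv version of \cite{B04}, Theorem \ref{THMMAIN} contains Theorems 7, 8 and 9.

\subsection{Proof of the holomorphic case}\label{SECHOLO}

Let $X=H(\Pi)$. By uniform continuity on compact sets,
\begin{equation}\label{EQCONT}
(g,f)\mapsto f\circ g\quad\textrm{is continuous from $G\times X$ to $X$.}
\end{equation}
The next lemma is classical, and we prove it for completeness.

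\begin{lem}\label{LEMTRANS}
For every $g\in\A$, the operator $C_g$ is transitive on $X$.
\end{lem}

\begin{pf}
Let $b$ be the real fixed point of $g$ if $g$ is hyperbolic, and $b=0$ otherwise. Let $X_0$ consist of the bounded functions in $X$ which tend to $0$ at $b$ and at $\infty$. The functions
$$m_k(z)=\frac{ik}{z+ik}\cdot\frac{z-b}{z-b+i/k}\qquad(k\geq1)$$
vanish at these two points, satisfy $|m_k|\leq1$ on $\Pi\cup\R$, and tend to $1$ locally uniformly on $(\Pi\cup\R)\setminus\{b\}$. So if $u\in X$ is bounded, then $m_ku\in X_0$ and $m_ku\to u$. Bounded functions are dense in $X$ (take Taylor polynomials in the disk), hence $X_0$ is dense.

Away from $b$, each of the sequences $(g^n)$ and $(g^{-n})$ tends locally uniformly to $\infty$ or to $b$. Thus $u\circ g^{\pm n}\to0$ in $X$ for every $u\in X_0$. Given $u,v\in X_0$, the functions $f_n=u+v\circ g^{-n}$ satisfy
$$f_n\to u\qquad\textrm{and}\qquad C_g^nf_n=u\circ g^n+v\to v,$$
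which proves transitivity.
\end{pf}

By (\ref{EQBIRKHOFF}), the sets $HC(\tau_1)$, $HC(\tau_{-1})$ and $HC(h_{2,0})$ are dense $G_\delta$, and so is their intersection. We are left with the three equalities.

\subsubsection{Parabolic automorphisms}
By (\ref{EQCONT}), $(C_{\tau_t})_{t\in\R}$ and $(C_{\tau_{-t}})_{t\in\R}$ are flows on $X$. Lemma \ref{LEMTRANS} and Proposition \ref{PROPFLOW} give $HC(\tau_a)=HC(\tau_1)$ and $HC(\tau_{-a})=HC(\tau_{-1})$ for all $a>0$.

\subsubsection{Hyperbolic automorphisms}
For fixed $b$, the same argument applies to the flow $(C_{h_{e^t,b}})_{t\in\R}$, so $HC(h_{\lambda,b})$ does not depend on $\lambda>1$. To see that it does not depend on $b$ either, take $b,b'\in\R$ and set $c=b-b'$. Since $h_{\lambda,b}^n(z)=\lambda^n(z-b)+b$, we have
\begin{equation}\label{EQMAUTNER}
h_{\lambda,b'}^n=h_{\lambda,b}^n\circ\tau_{c_n},\qquad\textrm{where }c_n=(1-\lambda^{-n})c\to c.
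\end{equation}
Let $f\in HC(h_{\lambda,b})$ and $u\in X$. Choose $n_k\to\infty$ such that $f\circ h_{\lambda,b}^{n_k}\to u\circ\tau_{-c}$. By (\ref{EQMAUTNER}) and (\ref{EQCONT}),
$$f\circ h_{\lambda,b'}^{n_k}\to u\circ\tau_{-c}\circ\tau_c=u.$$
Hence $f\in HC(h_{\lambda,b'})$. As $b$ and $b'$ are arbitrary, the holomorphic case is proved.\hfill$\blacksquare$

\subsection{Proof of the $L^p$ and $H^p$ cases}

The separable $F$-space $X$ entered the above argument only through (\ref{EQCONT}) and Lemma \ref{LEMTRANS}. We check both for $L^p_\alpha$ and $H^p$.

If $g(x)=\lambda x+c$, then $1+g(x)^2\leq(1+\lambda^2+c^2)(1+x^2)$, and a change of variable gives, in $L^p_\alpha$,
$$\|f\circ g\|^p\leq\lambda^{-1}(1+\lambda^2+c^2)^\alpha\|f\|^p.$$
So $\|C_g\|$ is locally bounded on $G$. When $f$ is bounded and continuous, $g\mapsto f\circ g$ is continuous by dominated convergence. These functions are dense, and (\ref{EQCONT}) follows for $L^p_\alpha$. It also holds for $H^p$, which is a closed $G$-invariant subspace of $L^p_1$.

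The proof of Lemma \ref{LEMTRANS} is unchanged. Bounded functions are dense in $X$ (by truncation for $L^p_\alpha$, by definition for $H^p$), and multiplication by $m_k$ preserves $X$. The sequences $m_ku$ and $u\circ g^{\pm n}$ are uniformly bounded and converge at every point of $\R\setminus\{b\}$, so they converge in norm because the measure is finite. This completes the proof of Theorem \ref{THMMAIN}.\hfill$\blacksquare$

\section{Final remarks}

\subsection{}
The ingredients have the following antecedents. The proof of Lemma \ref{LEMTRANS}, with functions vanishing at the fixed points, follows Bourdon and Shapiro \cite{BS,Sha}. The use of (\ref{EQMAUTNER}) is a form of Mautner's phenomenon \cite{Mau}. The reduction to one-parameter groups is that of the semigroup method recalled in the introduction. Splitting a dense orbit into finitely many pieces, one of which must be somewhere dense, is how Bourdon and Feldman \cite{BF} recover Ansari's theorem on powers, and it is familiar from the study of totally transitive maps \cite{Ban}. Proposition \ref{PROPFLOW} adapts this idea to flows, and we claim no priority for it as a fact of topological dynamics. Our contribution is the observation that it suffices for Theorem \ref{THMBAYART}.

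\subsection{}
Proposition \ref{PROPFLOW} does not reprove Theorem \ref{THMCMP}. There, the transitivity of $T_a$ is part of the conclusion, and it has to be extracted from linearity: the flow $T_tz=e^{2\pi it}z$ on $\T$ has dense orbits although $T_1=Id$. For composition operators, Lemma \ref{LEMTRANS} supplies transitivity directly.

\subsection{}
By Baire's theorem, Theorem \ref{THMBAYART} extends to any countable set of attractive fixed points. In $H^2(\D)$ one cannot allow them all. As observed in \cite{B04}, a hypercyclic function for a hyperbolic automorphism has no angular limit at the attractive point, while Fatou's theorem provides such limits almost everywhere. The results of \cite{B04} on scalar multiples of an operator and on weighted translations are separate from Theorem \ref{THMBAYART} and are not considered here.

\end{document}
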